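\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sO}{\mathsf{O}}
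\newcommand{\sL}{\mathsf{L}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\tN}{\widetilde{\mathfrak{N}}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SYB}{SYB}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Canonical Bases for Exotic Springer Fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The irreducible components of an exotic Springer fibre form a basis of an irreducible representation of the Weyl group of type C. Nandakumar, Rosso and Saunders asked whether this basis resembles the canonical bases of Kazhdan and Lusztig. We answer this by constructing an exotic analogue of category $\cO$ from coherent sheaves. Its simple objects give a positive basis of the group algebra which extends the Kazhdan-Lusztig basis of the symmetric group. This induces a canonical basis of every irreducible representation, and we prove that its expansion in irreducible components is unitriangular with nonnegative integer coefficients. The two bases do not always coincide. As a further application, we construct a tilting bundle on the exotic Springer resolution, and hence a canonical basis in the $K$-theory of every exotic Springer fibre.
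\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An irreducible representation of $S_n$ has two distinguished bases indexed by standard tableaux. One comes from the Kazhdan-Lusztig basis of the Hecke algebra \cite{KL1}, and the other from the irreducible components of a Springer fibre. Kazhdan and Lusztig conjectured that they agree \cite{KL2}. Kashiwara and Tanisaki \cite{KT} showed that the transition matrix records characteristic cycles of simple $D$-modules on the flag variety, so it is unitriangular with nonnegative integer entries. By work of Kashiwara-Saito \cite{KS} and Williamson \cite{Wi}, it is not always the identity.
\vspace{5pt}

In type C, the counterpart of this picture should involve Kato's exotic nilpotent cone \cite{K1,K2}, whose orbits correspond exactly to the irreducible representations of the Weyl group $W$. Nandakumar, Rosso and Saunders \cite{NRS} indexed the components of exotic Springer fibres by standard bitableaux, and obtained an exotic Robinson-Schensted correspondence (see also \cite{NRS2}, and \cite{SW} for one-row bipartitions). In Section 9.1 of \cite{NRS} they asked whether the basis of components behaves like a canonical basis.
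\vspace{5pt}

The argument of Kashiwara and Tanisaki is not available here. The exotic Springer resolution is not a cotangent bundle, so there are no $D$-modules whose cycles one could take. Moreover the usual Kazhdan-Lusztig basis of $W$ has the wrong cells: for $n=2$ there are three two-sided cells, but five exotic orbits. Antor and Elias \cite{AE} have obtained positive bases of Hecke algebras with unequal parameters, but from Hecke categories in special characteristic.
\vspace{5pt}

The main result of this paper (Theorem \ref{main}) constructs the missing canonical basis over $\C$, and proves the exotic version of the Kashiwara-Tanisaki theorem for it. To each $w\in W$ we attach a coherent sheaf on the exotic Steinberg variety, the image of a standard object in a costandard one, and we let $\ell_w$ be its cycle. The $\ell_w$ form a positive basis of $\Q[W]$, and for $w\in S_n$ they are the Kazhdan-Lusztig elements. They induce a basis $\{b_T\}$ of the top homology of every exotic Springer fibre, with
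$$b_T=[\cC^T]+\sum_{S\prec T}m_{S,T}\,[\cC^S],\qquad m_{S,T}\in\N,$$
where $\cC^T$ is the component indexed by the bitableau $T$. The coefficients $m_{S,T}$ need not vanish (Corollary \ref{differ}).
\vspace{5pt}

The proof rests on a cohomology vanishing theorem, which also yields a tilting bundle on the exotic Springer resolution (Theorem \ref{tilt}). This is the exotic analogue of the noncommutative Springer resolution of Bezrukavnikov and Mirkovi\'c \cite{BM}. Their construction quantises a symplectic form in positive characteristic, and ours uses no such form.
\vspace{5pt}

Several of our tools are adapted from the ordinary Springer resolution. Reflection functors come from \cite{BM,BR1}, and exceptional collections built from line bundles come from \cite{Be,MR}; see \cite{vdK,SvdK} for flag varieties and \cite{N} for the exotic nilpotent cone. The model for our sheaves is Tanisaki's work on associated graded sheaves of Hodge modules \cite{Ta}. What is new in the exotic case is that one reflection functor is not self-adjoint, and that the abelian category and its cells must be found without $D$-modules.
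\vspace{5pt}

The theorems are stated in Section \ref{sec:background}. Section \ref{sec:strategy} reduces the comparison with components to two propositions, which are proved in Sections \ref{sec:functors}--\ref{sec:fusion}. Section \ref{sec:KL} treats the symmetric group, and Section \ref{sec:tilting} constructs the tilting bundle.

\section{Background and Notation}\label{sec:background}

Let $V$ be a complex symplectic space of dimension $2n$, let $G=\Sp(V)$, and let $\cS\subset\End(V)$ be the space of self-adjoint operators. Write $\cF$ for the variety of complete flags with $F_j^\perp=F_{2n-j}$. The \emph{exotic nilpotent cone} $\fN$ consists of the pairs $(v,x)\in V\times\cS$ with $x$ nilpotent. Its resolution and Steinberg variety are
$$\tN=\{(F_\bullet,v,x)\in\cF\times\fN\mid v\in F_n,\ xF_j\subset F_{j-1}\},\qquad \fZ=\tN\times_\fN\tN.$$
The fibre of $\tN$ over $(v,x)$ is the \emph{exotic Springer fibre} $\cC_{(v,x)}$. The $G$-orbits in $\fN$ are indexed by bipartitions $(\mu,\nu)$ of $n$. The closure order $\le$ compares the partial sums of the sequences $(\mu_1,\nu_1,\mu_2,\nu_2,\dots)$; see \cite[Section 6]{AH}.
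\vspace{5pt}

The Weyl group $W=W_n$ acts on $\Z^n$ by signed permutations. Its generators are $s_i=(i,i+1)$ for $i<n$, and the sign change $s_n$ of the last coordinate. We write $l$ for length and $\le$ for the Bruhat order. Put $\N=\Z_{\ge0}$ and
$$r_i=1+s_i\quad(i<n),\qquad r_n=\tfrac12(1+s_n).$$

\begin{theorem}[{\cite[Theorem 2.12, Section 6, Corollary 7.1]{NRS}}]
If $(v,x)$ has type $(\mu,\nu)$, then $\cC_{(v,x)}$ is equidimensional, and its components $\cC^T$ are indexed by the set $\SYB(\mu,\nu)$ of standard bitableaux. The components $\fZ_w$ of $\fZ$ are indexed by the relative positions $w\in W$, and have dimension $\dim\fN$. Each $\fZ_w$ is the closure of the $G$-saturation of a unique product $\cC^S\times\cC^T$. This gives a bijection $w\leftrightarrow(S,T)$ between $W$ and pairs of standard bitableaux of the same shape $\sh(w)$.
\end{theorem}

We use the exotic Springer correspondence in the following form; see \cite{K1,K2}, \cite[Section 7]{SS} for the labelling, and \cite[Chapter 3]{CG} for convolution.

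\begin{theorem}[Kato]\label{kato}
\begin{enumerate}
\item[(a)] The $\Q$-span of the classes $[\fZ_w]$ is an algebra under convolution. Its action on $H_G^*(\tN)=\Q[\ep_1,\dots,\ep_n]$ identifies it with $\Q[W]$. For a reduced word $w=s_{i_1}\cdots s_{i_p}$, the product $r_{i_1}\cdots r_{i_p}$ is $[\fZ_w]$ plus an integer combination of the $[\fZ_y]$ with $y<w$.
\item[(b)] For $(v,x)$ of type $(\mu,\nu)$, the module $H_{\mu,\nu}=H_{\mathrm{top}}(\cC_{(v,x)},\Q)$ is absolutely irreducible. It is induced from $W_{|\mu|}\times W_{|\nu|}$ by the Specht modules of $\mu$ and $\nu$, with sign changes acting by $1$ on the first and by $-1$ on the second.
\item[(c)] The $[\fZ_w]$ with $\sh(w)\le(\mu,\nu)$ span a two-sided ideal $I_{\mu,\nu}$. Its quotient by the sum $I_{<\mu,\nu}$ of the smaller such ideals is the bimodule $H_{\mu,\nu}\otimes H_{\mu,\nu}$, with $[\fZ_w]\mapsto[\cC^S]\otimes[\cC^T]$ for $w\leftrightarrow(S,T)$.
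\end{enumerate}
\end{theorem}

Thus $I_{\mu,\nu}$ is the sum of the simple factors of $\Q[W]$ with labels at most $(\mu,\nu)$. For distinct $S',S\in\SYB(\mu,\nu)$, write $S'\prec S$ if $w'<w$ whenever $w'\leftrightarrow(S',T)$ and $w\leftrightarrow(S,T)$. This is a partial order.

\begin{theorem}\label{main}
The cycles $\ell_w$ of Definition \ref{def:L} form a basis of $\Q[W]$ with the following properties.
\begin{enumerate}
\item[(a)] We have $\ell_w=[\fZ_w]+\sum_{y<w}m_{y,w}[\fZ_y]$ with $m_{y,w}\in\N$.
\item[(b)] The products $r_i\ell_w$ and $\ell_wr_i$ are $\N$-combinations of the $\ell_y$.
\item[(c)] The $\ell_w$ with $\sh(w)\le(\mu,\nu)$ span $I_{\mu,\nu}$. There is a basis $\{b_T\mid T\in\SYB(\mu,\nu)\}$ of $H_{\mu,\nu}$ such that $\ell_w\equiv b_S\otimes b_T$ modulo $I_{<\mu,\nu}$ whenever $w\leftrightarrow(S,T)$ has shape $(\mu,\nu)$.
\item[(d)] We have $b_T=[\cC^T]+\sum_{S\prec T}m_{S,T}[\cC^S]$ with $m_{S,T}\in\N$, and each $r_ib_T$ is an $\N$-combination of the $b_S$.
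\item[(e)] For $w\in S_n$, $\ell_w$ is the Kazhdan-Lusztig element $\sum_{y\le w}(-1)^{l(w)-l(y)}P_{y,w}(1)\,y$.
\end{enumerate}
\end{theorem}

Kato also uses a variant $\tN_2$ of $\tN=\tN_1$, in which $v$ is replaced by a pair of vectors in $F_n$. This is the variety behind the affine Hecke algebra with three parameters \cite{K1}.

\begin{theorem}\label{tilt}
For $k=1,2$ there is a $G$-equivariant vector bundle $E$ on $\tN_k$ which has no higher self-extensions and generates the derived category. Hence $D^b\Coh(\tN_k)$ is equivalent to the bounded derived category of finitely generated $\End(E)$-modules. The simple modules give a basis of the Grothendieck group of coherent sheaves on each exotic Springer fibre, independent of the choices made in constructing $E$. For $k=2$, the algebra $\End(E)$ is a noncommutative crepant resolution of $\Gamma(\tN_2,\cO)$.
\end{theorem}

\section{Strategy of the Proof}\label{sec:strategy}

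Exchanging the two flags defines an anti-automorphism $a\mapsto a^t$ of $\Q[W]$, with $[\fZ_w]^t=[\fZ_{w^{-1}}]$ and $r_i^t=r_i$. The geometric input to parts (a)--(d) of Theorem \ref{main} consists of two statements.

\begin{proposition}\label{prop:basis}
The $\ell_w$ satisfy Theorem \ref{main}(a) and (b), and $\ell_w^t=\ell_{w^{-1}}$.
\end{proposition}

\begin{proposition}\label{prop:fusion}
For every $(\mu,\nu)$, some $\N$-combination of the $\ell_w$ lies in $I_{\mu,\nu}$ but not in $I_{<\mu,\nu}$.
\end{proposition}

These are proved in Sections \ref{sec:kernels} and \ref{sec:fusion}. We first show how they imply the statements about irreducible representations. The use of the Perron-Frobenius theorem below is standard for positive bases; compare \cite{KM}.

\begin{proof}[Proof of Theorem \ref{main}(c) and (d)]
Let $I'$ be the span of those $\ell_w$ which lie in $I=I_{\mu,\nu}$. The $\ell_w$ are effective cycles and $I$ is spanned by components. So an $\N$-combination of the $\ell_w$ lies in $I$ only if all its terms do. By (b), $I'$ is therefore a two-sided ideal. Proposition \ref{prop:fusion}, applied to all bipartitions at most $(\mu,\nu)$, shows that $I'$ contains every simple factor of $I$. Hence $I'=I$. If $\ell_w\in I$ then $\sh(w)\le(\mu,\nu)$ by (a), and the converse follows by counting.

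Put $H=H_{\mu,\nu}$ and $d=\dim H$. The images $\bar\ell_w$ with $\sh(w)=(\mu,\nu)$ now form a basis of $H\otimes H$. Left multiplication by $a=1+\sum r_i$ has a nonnegative matrix in this basis. It is diagonalisable, since $a$ is self-adjoint for an invariant inner product. Call the strongly connected components of its directed graph \emph{left cells}. Each left cell spans a subquotient, which is a sum of copies of $H$. By the Perron-Frobenius theorem, the largest eigenvalue of $a$ on it is simple, so it is a single copy of $H$.

In particular, this eigenvalue is the same for all left cells. Suppose that there were edges between different left cells. Then some two of them would span a subquotient on which $a$ is block triangular, with a nonzero nonnegative off-diagonal block. This block pairs positively with the left and right Perron-Frobenius eigenvectors, which produces a nontrivial Jordan block. That is impossible, so each left cell spans a submodule, necessarily of the form $H\otimes u_j$. In the same way, each right cell spans a subspace $u'_i\otimes H$.

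There are $d$ cells of each kind, and a left cell meets a right cell in at most one element. So the $d^2$ elements $\bar\ell_w$ are multiples of the tensors $u_i'\otimes u_j$. By (a), their matrix in the basis $[\cC^S]\otimes[\cC^T]$ is unitriangular. Its diagonal is therefore the only way to select a nonzero entry from each row and column. The invertible matrices expressing the $u'_i$ and the $u_j$ in terms of components each admit such a selection, and the product of the two selections must be the diagonal. We may thus index the vectors as $u'_S$ and $u_T$, scaled to have coefficient $1$ on $[\cC^S]$ and $[\cC^T]$, so that $\bar\ell_w=u'_S\otimes u_T$ for $w\leftrightarrow(S,T)$.

Since $\ell_w^t=\ell_{w^{-1}}$, we have $u'_T=u_T$, and we call this vector $b_T$. For any $T$, the coefficient of $[\cC^{S'}]$ in $b_S$ is $m_{w',w}$, where $w'\leftrightarrow(S',T)$ and $w\leftrightarrow(S,T)$. So (d) follows from (a) and (b).
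\end{proof}

\section{Reflection Functors}\label{sec:functors}

Fix $k\in\{1,2\}$; the case $k=2$ is needed only for Theorem \ref{tilt}. We work on the deformation
$$X=\{(F_\bullet,v,x)\in\cF\times V^k\times\cS\mid v\in F_n^k,\ xF_j\subset F_j\}.$$
Let $z_j$ be the eigenvalue of $x$ on $F_j/F_{j-1}$, so that $z_{2n+1-j}=z_j$, and put $\Lambda=\C[z_1,\dots,z_n]$. The map $z:X\to\C^n$ is smooth, and its fibre over $0$ is $\tN_k$.
\vspace{5pt}

All functors are derived. Complexes lie in $D^b\Coh^G(X)$, and morphisms are equivariant unless we say otherwise. The symbols $D^{\le0}$, $D^{\ge0}$, $\tau$ and $\mathsf H^j$ refer to the standard t-structure, and $A^\vee$ is the dual of $A$. An object is \emph{built from} a list of objects if it is an iterated extension of them.

\subsection{Line bundles}
Define line bundles $\cO(\ka)$, for $\ka\in\Z^n$, by $\cO(\ep_j)=(F_j/F_{j-1})^*$, where $\ep_{2n+1-j}=-\ep_j$. Put $\alpha_i=\ep_i-\ep_{i+1}$ and $\langle\ka,i\rangle=\ka_i-\ka_{i+1}$ for $i<n$. Put $\alpha_n=2\ep_n$ and $\langle\ka,n\rangle=\ka_n$. Let $\rho=(n,\dots,1)$. Since $\cO(\rho)$ is ample, a complex $A$ lies in $D^{\le0}$ (or $D^{\ge0}$) exactly when $R\Gamma(X,A\otimes\cO(m\rho))$ does for all $m\gg0$.

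Write $\ka\ge\gamma$ if $\ka-\gamma$ is an $\N$-combination of $\alpha_1,\dots,\alpha_{n-1},\ep_n$. Let $\ka^+$ be the dominant element of $W\ka$, and let $l(\ka)$ be the least length of a $w$ with $\ka=w\ka^+$. For dominant $\la$, we have $\ka^+\le\la$ if and only if $\ka$ lies in the convex hull of $W\la$. Note that $-1\in W$. Finally, set
$$h_\ka(A)=\RHom(\cO(\ka),A),$$
a complex of $\Lambda$-modules.

\begin{lemma}\label{hom}
The complex $h_\ka(\cO(\gamma))$ has bounded, finitely generated cohomology. It vanishes unless $\ka\ge\gamma$, and it equals $\Lambda$ if $\ka=\gamma$.
\end{lemma}

\begin{proof}
The variety $X$ is a vector bundle over $\cF$. Its dual is filtered by $n$ trivial line bundles, the $\cO(\ep_i\pm\ep_j)$ with $i<j\le n$, and $k$ copies of each $\cO(\ep_i)$ with $i\le n$. So the direct image of $\cO_X$ on $\cF$ is filtered by bundles $\Lambda\otimes\cO(\eta)$ with $\eta\ge0$. Each $\eta$ occurs finitely often, and $\eta=0$ occurs once. By Bott's theorem, $H^*(\cF,\cO(\eta))^G$ vanishes unless $\eta\le0$, and it is $\C$ for $\eta=0$.
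\end{proof}

\subsection{The functors $R_i$}
For $1\le i\le n$, let $p_i:\cF\to\cF_i$ forget $F_i$ and $F_{2n-i}$. Let $Y_i$ be the vector bundle over $\cF_i$ of pairs $(v,x)$ such that $x$ preserves the partial flag, and $v\in F_n^k$ if $i<n$, or $v\in F_{n+1}^k$ if $i=n$. We have a proper map $\pi_i:X\to Y_i$, and we put
$$R_i=\pi_i^*\pi_{i*},\qquad D_i=p_i^*p_{i*}.$$
A self-adjoint operator on a symplectic plane is a scalar. Hence $X\subset Y_i\times_{\cF_i}\cF$ is the zero locus of a regular section of $\mathcal N_i$, where $\mathcal N_i=\cO(\alpha_i)$ for $i<n$ and $\mathcal N_n=\cO(\ep_n)^{\oplus k}$. For a bundle $A$ pulled back from $\cF$, the Koszul complex gives a natural map
\begin{equation}\label{koszul}
D_iA\to R_iA,\quad\text{with cone built from the }D_i(A\otimes\textstyle\bigwedge^j\mathcal N_i^\vee)[j],\ j\ge1.
\end{equation}
Its composite with the counit $R_iA\to A$ is the evaluation map.

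Let $m=\langle\ka,i\rangle$. If $m\ge0$, then $P_\ka=D_i\cO(\ka)$ is a bundle filtered by the $\cO(\ka-j\alpha_i)$ with $0\le j\le m$. It has quotient $\cO(\ka)$ and subbundle $\cO(s_i\ka)$. If $m=-1$ then $D_i\cO(\ka)=0$, and if $m\le-2$ it is $P_{s_i\ka-\alpha_i}[-1]$. Call $\cO(\gamma)$ \emph{inner} if $\gamma$ lies strictly between $\ka$ and $s_i\ka$; in that case $\gamma^+<\ka^+$. Substituting in \eqref{koszul} gives the following.

\begin{lemma}\label{rank1}
Modulo shifts of inner line bundles, $R_i\cO(\ka)$ is built from shifts $\cO(\ka)[j]$ and $\cO(s_i\ka)[j]$ with $j\ge0$. If $m>0$, then $P_\ka\to R_i\cO(\ka)$ is an isomorphism modulo inner line bundles. When $k=1$, we have moreover:
\begin{enumerate}
\item[(a)] if $m>0$, the cone of this map is $P'[1]$, where $P'$ is a bundle (possibly zero) filtered by inner line bundles;
\item[(b)] if $m<0$, then modulo inner line bundles $R_i\cO(\ka)$ is $P_{s_i\ka}$ for $i<n$, and zero for $i=n$.
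\end{enumerate}
\end{lemma}

The projection formula shows that $R\Gamma(A\otimes R_iA')$ is symmetric in $A$ and $A'$. So $R_i$ has the left adjoint $R_i'A=(R_i(A^\vee))^\vee$. For $i<n$ the relative canonical bundle of $\pi_i$ is trivial, so $R_i$ is self-adjoint and has a unit $\mathrm{id}\to R_i$. The units and counits are induced by morphisms of Fourier-Mukai kernels. Taking cones of kernels, we define
$$\Delta_i=\cone(R_i\to\mathrm{id})[-1],\qquad\nabla_i=\cone(\mathrm{id}\to R_i)\ \ (i<n),\qquad\nabla_n=R_n.$$
There are natural maps $\Delta_i\to R_i\to\nabla_i$. For $\ka=s_{i_1}\cdots s_{i_p}\la$, with $\la$ dominant and $p=l(\ka)$, we obtain maps $M_\ka\to B_\ka\to N_\ka$, where
$$M_\ka=\Delta_{i_1}\cdots\Delta_{i_p}\cO(\la),\qquad B_\ka=R_{i_1}\cdots R_{i_p}\cO(\la),\qquad N_\ka=\nabla_{i_1}\cdots\nabla_{i_p}\cO(\la).$$
We fix one such word for each $\ka$.

\subsection{The categories $\cQ_\la$}
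For dominant $\la$, let $\cD_{\le\la}$ and $\cD_{<\la}$ be the triangulated categories generated by the $\cO(\ka)$ with $\ka^+\le\la$ and $\ka^+<\la$ respectively. They are stable under duality, and under $R_i$ by Lemma \ref{rank1}. Define
$$\cQ_\la=\{A\in\cD_{\le\la}\mid h_\ka(A)=0\text{ whenever }\ka^+<\la\}.$$

\begin{lemma}\label{Q}
\begin{enumerate}
\item[(a)] The category $\cQ_\la$ contains $\cO(\la)$ and is stable under the $R_i$.
\item[(b)] For $\ka\in W\la$ there is a map $\cO(\ka)\to M_\ka$ with cone in $\cD_{<\la}$. Hence $\RHom(M_\ka,A)=h_\ka(A)$ for $A\in\cQ_\la$. The $M_\ka$ generate $\cQ_\la$, and $\cQ_\la\to\cD_{\le\la}/\cD_{<\la}$ is an equivalence.
\item[(c)] If $A\in\cQ_\la$, then $h_\ka(A)=0$ unless $\ka^+\ge\la$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{hom}, since $R_i'$ preserves $\cD_{<\la}$. If $\gamma\in W\la$ and $\langle\gamma,i\rangle>0$, then Lemma \ref{rank1} gives
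\begin{equation}\label{delta}
\Delta_i\cO(\gamma)\cong\cO(s_i\gamma)\quad\text{in }\cD_{\le\la}/\cD_{<\la}.
\end{equation}
So $M_\ka\cong\cO(\ka)$ in the quotient. Morphisms into objects of $\cQ_\la$ are unchanged by passing to the quotient, and (b) follows.

By (b), it is enough to prove (c) for $A=R_{i_1}\cdots R_{i_p}\cO(\la)$. By adjunction, $h_\ka(A)=\RHom(A',\cO(\la))$ with $A'\in\cD_{\le\ka^+}$. By Lemma \ref{hom} this vanishes unless $\ka^+\ge\la$.
\end{proof}

\section{A Vanishing Theorem}\label{sec:vanishing}

Let $\cA$ be the smallest class of complexes which contains the $\cO(\la)$ with $\la$ dominant, and is closed under extensions, direct summands, the shift $[1]$ and the functors $R_i$.

\begin{lemma}\label{tensor}
If $A\in\cA$, then $V\otimes A\in\cA$.
\end{lemma}

\begin{proof}
The functors $R_i$ commute with tensoring by $V$, so we may take $A=\cO(\la)$. Extend $\la$ by $\la_{2n+1-j}=-\la_j$, and let $[a,b]\subset[1,2n]$ be a maximal interval on which $\la_j$ is constant. Put
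$$Q_j=\cO(\la)\otimes(F_j/F_{a-1})^*\qquad(a-1\le j\le b).$$
The bundle $V\otimes\cO(\la)$ is filtered by the $Q_b$ for the various intervals, so it suffices to show that every $Q_j$ lies in $\cA$. This holds for $Q_{a-1}=0$, and for $Q_a=\cO(\la+\ep_a)$ because $\la+\ep_a$ is dominant.

Suppose that $a\le j<b$ and $Q_{j-1},Q_j\in\cA$, and let $i=\min(j,2n-j)$. The bundles $\cO(\la)$ and $Q_{j\pm1}$ are pulled back from $\cF_i$, we have $D_iQ_j=Q_{j+1}$, and there is an exact sequence
$$0\to\cO(\la+\ep_j)\to Q_j\to Q_{j-1}\to0.$$

If $j=n$, then by \eqref{koszul} the cone of $Q_{n+1}\to R_nQ_n$ is built from copies of $\cO(\la)[1]$ and, when $k=2$, of $Q_{n-1}[1]$. So $Q_{n+1}\in\cA$.

Now let $j\ne n$. Then $\pi_i$ is a base change of the Grothendieck resolution of $\mathfrak{gl}_2$, so $\pi_{i*}\cO=\cO\oplus z_j\cO$. The Koszul complex gives $\pi_{i*}\cO(\la+\ep_j)=\cO(\la)\otimes(F_{j+1}/F_{j-1})^*$. Thus there is an exact sequence
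$$0\to\cO(\la)\otimes(F_{j+1}/F_{j-1})^*\to\pi_{i*}Q_j\to Q_{j-1}\oplus z_jQ_{j-1}\to0.$$
The endomorphism $x-z_j$ of $Q_j$ kills $\cO(\la+\ep_j)$, so it defines a map $Q_{j-1}\to Q_j$. Together with the restriction $Q_{j+1}\to Q_j$, this gives by adjunction a map $Q_{j+1}\oplus Q_{j-1}\to\pi_{i*}Q_j$. It is the identity on the subbundle displayed above, and on the quotients it is $(q,q')\mapsto q+xq'-z_jq'$. So it is an isomorphism, and $Q_{j+1}$ is a direct summand of $R_iQ_j\in\cA$.
\end{proof}

\begin{proposition}\label{vanish}
For all $\ka\in\Z^n$ and $A\in\cA$, we have $H^j(X,M_\ka\otimes A)=0$ for $j>0$. In particular, every $M_\ka$ and every object of $\cA$ lies in $D^{\le0}$.
\end{proposition}

\begin{proof}
Every irreducible $G$-module is a summand of a tensor power of $V$. By Lemma \ref{tensor}, it is therefore enough to prove the vanishing for $G$-invariants.

Let $\cQ_\la^+$ consist of the $A\in\cQ_\la$ with $h_\gamma(A)\in D^{\le0}$ for all $\gamma\in W\la$. It contains $\cO(\la)$ by Lemma \ref{hom}. It is stable under $R_i$ by Lemma \ref{rank1}, since $h_\gamma(R_iA)=R\Gamma(R_i\cO(-\gamma)\otimes A)^G$. So $\cA$ lies in the closure of $\bigcup_\la\cQ_\la^+$ under extensions and summands, and we may assume that $A\in\cQ_\la^+$. Now
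$$R\Gamma(M_\ka\otimes A)^G=\RHom(M_\ka^\vee,A)=\RHom(A^\vee,M_\ka).$$
By Lemma \ref{Q}(c), the middle term vanishes unless $\ka^+\ge\la$, and the last term vanishes unless $\la\ge\ka^+$. If $\ka^+=\la$, then the middle term is $h_{-\ka}(A)\in D^{\le0}$ by Lemma \ref{Q}(b).

For the last assertion, take $A=\cO(m\rho)$ and $M_\ka=\cO(m\rho)$ in turn.
\end{proof}

\section{An Exotic Category $\cO$}\label{sec:O}

From here until Section \ref{sec:tilting} we take $k=1$. Let $\la$ be regular dominant, so that $\la_1>\dots>\la_n>0$. For $A\in\cQ_\la$ and $\ka\in W\la$, Lemma \ref{rank1} and adjunction give
\begin{equation}\label{hR}
h_\ka(R_iA)=\begin{cases}0&\text{if }i=n\text{ and }\ka_n>0,\\ \text{an extension of }h_\ka(A)\text{ and }h_{s_i\ka}(A)&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{standard}
Let $\ka,\gamma\in W\la$. Then $h_\gamma(N_\ka)$ is $\Lambda$ for $\gamma=\ka$, and zero otherwise. If $l(\gamma)\ge l(\ka)$, then $M_\ka\to N_\ka$ induces an isomorphism on $h_\gamma$.
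\end{lemma}

\begin{proof}
We use induction on $l(\ka)$, starting from Lemma \ref{hom}. Let $\langle\ka,i\rangle>0$, and consider $\nabla_iN_\ka$. For $i=n$ its values $h_\gamma$ are given by \eqref{hR}. For $i<n$ we have $h_\gamma(\nabla_iN_\ka)=\RHom(\Delta_i\cO(\gamma),N_\ka)$. If $\langle\gamma,i\rangle>0$, this is $h_{s_i\gamma}(N_\ka)=0$ by \eqref{delta}. If $\langle\gamma,i\rangle<0$, then $h_\gamma(N_\ka)=0$, so it equals $h_\gamma(R_iN_\ka)=h_{s_i\gamma}(N_\ka)$. This proves the first claim.

The cone of $M_\ka\to N_\ka$ is built from shifts of objects $R_{j_1}\cdots R_{j_q}\cO(\la)$ with $q<l(\ka)$. By \eqref{hR}, $h_\gamma$ vanishes on these when $l(\gamma)\ge l(\ka)$.
\end{proof}

\begin{proposition}\label{trunc}
\begin{enumerate}
\item[(a)] An object $A\in\cQ_\la$ lies in $D^{\ge0}$ if and only if $h_\ka(A)\in D^{\ge0}$ for all $\ka\in W\la$.
\item[(b)] The category $\cQ_\la$ is closed under the standard truncation functors.
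\item[(c)] Each $R_i$ is t-exact on $\cQ_\la$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The condition is clearly necessary. Let $\cQ^-$ be the class of $A\in\cQ_\la$ satisfying it, which is stable under $R_i$ by \eqref{hR}. Let $\mathcal G$ be the class of complexes $A'$ with $\RHom(A',A)\in D^{\ge0}$ for all $A\in\cQ^-$. It is closed under extensions, $[1]$ and the $R_i'$. We claim that it contains every $\cO(\ka)$. Then it contains $U\otimes\cO(-m\rho)$ for every $G$-module $U$, and (a) follows.

Suppose first that $-\ka$ is dominant. If $-\ka\le\la$, the claim holds by the definition of $\cQ^-$. Otherwise $h_\ka$ vanishes on $\cD_{\le\la}$ by Lemma \ref{hom}.

For the remaining $\ka$ we use induction on the Euclidean norm $|\ka|$, and then on $\ka\cdot\rho$. Choose $i$ with $\langle\ka,i\rangle>0$, and put $P=P_{-s_i\ka}$. Dualising Lemma \ref{rank1}(a) gives a triangle
$$R_i'\cO(s_i\ka)\to P^\vee\to P'^\vee\to,$$
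whose outer terms lie in $\mathcal G$ by induction. So $P^\vee\in\mathcal G$. The bundle $P^\vee$ surjects onto $\cO(\ka)$, and the kernel is filtered by $\cO(s_i\ka)$ and inner line bundles. Hence $\cO(\ka)\in\mathcal G$.

(b) List $W\la$ as $\ka_1,\ka_2,\dots$ in order of weakly decreasing length. By Lemma \ref{standard}, $h_{\ka_a}(M_{\ka_b})$ is zero for $a<b$, and is $\Lambda$ for $a=b$. Given $A=A_0\in\cQ_\la$, define
\begin{equation}\label{sweep}
A_a=\cone\big(\tau_{<0}h_{\ka_a}(A_{a-1})\otimes_\Lambda M_{\ka_a}\to A_{a-1}\big).
\end{equation}
This lies in $\cQ_\la$, because finitely generated $\Lambda$-modules have finite free resolutions. Step $a$ puts $h_{\ka_a}$ in $D^{\ge0}$, and does not change $h_{\ka_b}$ for $b<a$. So the final object lies in $D^{\ge0}$ by (a). The fibre of the map from $A$ to it lies in $D^{<0}$ by Proposition \ref{vanish}. The final object is therefore $\tau_{\ge0}A$.

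(c) Left exactness follows from (a) and \eqref{hR}. The construction \eqref{sweep} shows that $\cQ_\la\cap D^{\le0}$ is built from the $M_\ka[j]$ with $j\ge0$. By Lemmas \ref{rank1} and \ref{Q}(b), $R_iM_\ka$ is zero or an extension of $M_\ka$ and $M_{s_i\ka}$. This gives right exactness.
\end{proof}

For $\zeta\in\C^n$, let $\C_\zeta$ be the corresponding residue field of $\Lambda$.

\begin{definition}
Let $\sO_\la^\zeta$ be the category of sheaves in $\cQ_\la$ which are supported over $z=\zeta$, and put $\sO_\la=\sO_\la^0$. The \emph{character} $\chi(A)$ of $A\in\sO_\la^\zeta$ is the function on $W\la$ sending $\ka$ to the Euler characteristic of $h_\ka(A)$. For $\ka\in W\la$, put
$$L_\ka^\zeta=\im\big(\mathsf H^0(M_\ka\otimes_\Lambda\C_\zeta)\to\mathsf H^0(N_\ka\otimes_\Lambda\C_\zeta)\big),\qquad L_\ka=L_\ka^0.$$
\end{definition}

By Proposition \ref{trunc}, $\sO_\la^\zeta$ is an abelian subcategory of $\Coh^G(X)$, and each $R_i$ is an exact functor on $\sO_\la$.

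\begin{lemma}\label{simple}
The $L_\ka^\zeta$ are the simple objects of $\sO_\la^\zeta$, and every object has finite length. The character gives an isomorphism $K_0(\sO_\la^\zeta)\cong\Z^{W\la}$.
\end{lemma}

\begin{proof}
Let $\cQ^a\subset\cQ_\la$ be the subcategory on which $h_{\ka_b}$ vanishes for all $b<a$, and let $\sO^a=\cQ^a\cap\sO_\la^\zeta$. By \eqref{sweep}, $\cQ^a$ is generated by the $M_{\ka_b}$ with $b\ge a$, it is closed under truncation, and $h_{\ka_a}$ is t-exact on it. So $h_{\ka_a}$ is an exact functor on $\sO^a$ with kernel $\sO^{a+1}$. By induction, each $\sO^a$ is a Serre subcategory.

Let $\ka=\ka_a$, $M=M_\ka\otimes\C_\zeta\in D^{\le0}$ and $N=N_\ka\otimes\C_\zeta\in D^{\ge0}$. Lemma \ref{standard} gives $h_\ka(L_\ka^\zeta)=\C$. It also gives $\Hom(M,A)=\Hom(A,N)=0$ for $A\in\sO^{a+1}$. So $L_\ka^\zeta$ has no nonzero subobject or quotient in $\sO^{a+1}$, and it is simple.

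If $A\in\sO^a$ and $h_\ka(A)\ne0$, choose a nonzero element of $h_\ka(A)$ killed by the maximal ideal of $\zeta$. It gives a map $\mathsf H^0(M)\to A$ whose kernel lies in $\sO^{a+1}$. So its image surjects onto $L_\ka^\zeta$, with kernel in $\sO^{a+1}$. Descending induction on $a$, and induction on $\dim h_\ka(A)$, now show that $A$ has a finite filtration by the sheaves $L_\gamma^\zeta$. Their characters form a unitriangular matrix.
\end{proof}

\begin{example}
Let $n=1$, so that $\tN$ is the blow-up of $\C^2$ at the origin, and let $m\ge1$. Then $L_m$ is the line bundle $\cO(m)$ on $\tN$. The sheaf $L_{-m}$ is $\cO(-1)\otimes\operatorname{Sym}^{m-1}V$ on the exceptional curve. They play the roles of the simple Verma module and the finite-dimensional module in a block of category $\cO$ for $\mathfrak{sl}_2$.
\end{example}

\begin{lemma}\label{special}
Fix $\zeta\ne0$. For all but finitely many $c\in\C$, every object of $\sO_\la^{c\zeta}$ has the same character as some object of $\sO_\la$.
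\end{lemma}

\begin{proof}
Let $\C[t]$ be the coordinate ring of the line $\C\zeta$. Let $L\in\cQ_\la$ be the image of $\mathsf H^0(M_\ka\otimes_\Lambda\C[t])$ in $\mathsf H^0(N_\ka\otimes_\Lambda\C[t])$. Since $N_\ka\otimes\C_0\in D^{\ge0}$, the sheaf $L$ has no $t$-torsion. So the cone of $t$ on $L$ is an object of $\sO_\la$. By generic flatness, the cone of $t-c$ on $L$ is $L_\ka^{c\zeta}$ for almost all $c$. The cohomology of $h_\gamma(L)$ is finitely generated over $\C[t]$, so these cones have equal characters. Now apply Lemma \ref{simple}.
\end{proof}

\section{The Exotic Steinberg Variety and the Canonical Basis}\label{sec:kernels}

We now pass from sheaves on $X$ to kernels on $X\times X$, writing $K*A$ for the Fourier-Mukai transform of $A$ by $K$. Let $\cH$ be the triangulated category generated by the kernels of all composites of the $R_i$, including the identity. Then $K*\cO(\la)\in\cQ_\la$ for $K\in\cH$. The kernel of $R_i$ is the pullback of the diagonal of $Y_i$, so it is symmetric. Hence $\cH$ is stable under exchanging the two factors.

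For a reduced word $w=s_{i_1}\cdots s_{i_p}$, let $\mathsf M_w\to\mathsf N_w$ be the map from the kernel of $\Delta_{i_1}\cdots\Delta_{i_p}$ to the kernel of $\nabla_{i_1}\cdots\nabla_{i_p}$. Let $\Lambda$ act through the first factor. By the Koszul resolution of $\C_0$, the complexes $\mathsf M_w\otimes_\Lambda\C_0$ and $\mathsf N_w\otimes_\Lambda\C_0$ lie in $\cH$. They are supported on $\fZ$.

\begin{definition}\label{def:L}
For a complex $K$ supported on $\fZ$, let $\cyc(K)=\sum c_y[\fZ_y]$, where $c_y$ is the Euler characteristic of $K$ at the generic point of $\fZ_y$. Define
$$\sL_w=\im\big(\mathsf H^0(\mathsf M_w\otimes_\Lambda\C_0)\to\mathsf H^0(\mathsf N_w\otimes_\Lambda\C_0)\big),\qquad\ell_w=\cyc(\sL_w).$$
\end{definition}

Let $\cK$ be the class of equivariant coherent sheaves $K$ supported on $\fZ$ such that $K*\cO(m\rho)\in\sO_{m\rho}$ for all $m\gg0$. By Serre vanishing, $K\mapsto K*\cO(m\rho)$ commutes with any given cohomology sheaf or image once $m$ is large, and it kills no given nonzero sheaf. By Proposition \ref{trunc}, $\cK$ therefore contains the cohomology sheaves of all objects of $\cH$ supported on $\fZ$, and the images of maps between them. In particular, it contains $\sL_w$ and its transpose, and
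$$\sL_w*\cO(\la)=L_{w\la}\qquad(\la=m\rho,\ m\gg0).$$
Letting $R_i$ act on the first factor, we also see from Proposition \ref{trunc}(c) that $R_i$ preserves $\cK$.

\begin{lemma}\label{cycle}
\begin{enumerate}
\item[(a)] For any complex $K$ supported on $\fZ$, we have $\cyc(R_iK)=r_i\cyc(K)$.
\item[(b)] Let $K\in\cK$ and $\la=m\rho$ with $m\gg0$. Then $\cyc(K)=\sum_wn_w\ell_w$, where $n_w$ is the multiplicity of $L_{w\la}$ in $K*\cO(\la)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $K^G(X)$ and $K^G(\tN)$ with the ring $\Z[\Z^n]$, with basis $e^\ka=[\cO(\ka)]$. For $K$ supported on $\fZ$, define an operator on this ring by
$$\op(K)e^\ka=[K*\cO(\ka)]\in K^G(\tN).$$
Filter the ring by powers of the augmentation ideal, so that its rational associated graded ring is $H_G^*(\tN)$. Since $\dim\fZ=\dim\tN$, equivariant Riemann-Roch shows that $\op(K)$ preserves the filtration and induces convolution with $\cyc(K)$. By Theorem \ref{kato}(a), $\op(K)$ thus determines $\cyc(K)$.

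(a) By \eqref{koszul}, $R_i$ acts on $K^G(X)$ by $1+s_i$ for $i<n$, and by
$$f\mapsto\frac{f+e^{-\ep_n}s_nf}{1+e^{-\ep_n}}$$
for $i=n$. These operators induce $r_i$ on the associated graded ring. The same formulas hold for complexes supported on $\tN$. Indeed, $R_i$ commutes with $-\otimes_{\Lambda^{S_n}}\C$, which acts on classes as $n!$ times restriction to $\tN$.

(b) Localisation on the second copy of $\cF$ gives $\op(K)=\sum_{y\in W}a_y\,y$, where the $a_y$ lie in the fraction field of $\Z[\Z^n]$. The same holds for each $\sL_w$. Choose a common denominator for all these coefficients, and let $\Sigma$ be the finite set of exponents occurring in the numerators. Take $m$ so large that the sets $\Sigma+my\rho$, for $y\in W$, are disjoint. The operator $\op(K)-\sum n_w\op(\sL_w)$ kills $e^{m\rho}$, and the exponents of its numerators lie in $\Sigma$. So it is zero.
\end{proof}

Part (b) also shows that $\ell_w$ does not depend on the reduced word, since the simple object $L_{w\la}$ does not.

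\begin{proof}[Proof of Proposition \ref{prop:basis}]
The cycle $\ell_w$ is effective, and it involves only the $\fZ_y$ with $y\le w$. Apply Lemma \ref{cycle} to the cohomology sheaves of $R_{i_1}\cdots R_{i_p}K$, where $K$ is the structure sheaf of the diagonal of $\tN$. It shows that $r_{i_1}\cdots r_{i_p}$ is an integer combination of the $\ell_y$. By Theorem \ref{kato}(a), the $\ell_y$ therefore span the lattice $\bigoplus\Z[\fZ_y]$. So the diagonal coefficients are $1$, which proves Theorem \ref{main}(a).

Since $R_i\sL_w\in\cK$, Lemma \ref{cycle} shows that $r_i\ell_w$ is an $\N$-combination of the $\ell_y$. Since the transpose of $\sL_w$ lies in $\cK$, so is $\ell_w^t$. An involution with entries in $\N$ is a permutation matrix, so triangularity gives $\ell_w^t=\ell_{w^{-1}}$. Transposing the statement about $r_i\ell_w$ gives the one about $\ell_wr_i$.
\end{proof}

We record the following consequence of Lemma \ref{cycle}. For $\la=m\rho$ with $m\gg0$, the map
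\begin{equation}\label{K0}
K_0(\sO_\la)\otimes\Q\to\Q[W],\qquad[L_{w\la}]\mapsto\ell_w,
\end{equation}
is an isomorphism which takes the action of $R_i$ to left multiplication by $r_i$.

\section{Proof of Proposition \ref{prop:fusion}}\label{sec:fusion}

We construct a sheaf for each column of $\mu$ and of $\nu$. We then place these sheaves at distinct eigenvalues of $x$, and let the eigenvalues tend to zero.

\subsection{A single column}

\begin{lemma}\label{column}
For every regular dominant $\la$ there are nonzero sheaves $A^+,A^-\in\sO_\la$ with $R_iA^\pm=0$ for $i<n$, with $R_nA^+\cong A^+$, and with $R_nA^-=0$.
\end{lemma}

\begin{proof}
Put $\rho_+=(n-1,\dots,0)$ and $\rho_-=\rho$. Let $X_+\subset X$ be the locus $x=0$, and let $X_-$ be the locus $x=0$, $v=0$. Let $U_\pm$ be the irreducible $G$-module with highest weight $\la-\rho_\pm$, and set
$$C^\pm=\cO_{X_\pm}(-\rho_\pm)\otimes U_\pm.$$
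These sheaves satisfy the required identities. In the cases where $R_iC^\pm$ should vanish, $X_\pm$ is a $\mathbb P^1$-bundle over its image in $Y_i$, and $\cO(-\rho_\pm)$ has degree $-1$ on the fibres. In the remaining case, $C^+$ is a derived pullback from $Y_n$, and $\pi_{n*}\cO=\cO$.

The weight $\rho_+$ is half the sum of the roots $\ep_i\pm\ep_j$ with $i<j\le n$. So all the weights in the Koszul resolution of $\cO_{X_\pm}(-\rho_\pm)$ lie in the convex hull of $W\rho_\pm$. Hence $C^\pm\in\cD_{\le\la}$. The functor $h_{-\la}$ vanishes on $\cD_{<\la}$ by Lemma \ref{hom}. On the other hand $h_{-\la}(C^\pm)\ne0$, since $H^0(\cF,\cO(\la-\rho_\pm))\cong U_\pm^*$.

Thus $C^\pm$ corresponds to a nonzero object of $\cQ_\la$ under the equivalence of Lemma \ref{Q}(b). This equivalence is $\Lambda$-linear and commutes with the $R_i$. So the object is supported over $z=0$ and satisfies the same identities. By Proposition \ref{trunc}, any nonzero cohomology sheaf of it will do.
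\end{proof}

\subsection{The general case}
Take $\la=m\rho$ with $m\gg0$. Let $a_1,\dots,a_p$ be the column lengths of $\mu$ followed by those of $\nu$. Cut $\{1,\dots,n\}$ into consecutive blocks of these sizes, and write $\ka=(\ka^{(1)},\dots,\ka^{(p)})$ accordingly. Each $\la^{(j)}$ is regular dominant for $\Sp_{2a_j}$. Choose $\zeta\in\C^n$ constant on blocks, with distinct nonzero values on distinct blocks. After rescaling $\zeta$, we may assume that Lemma \ref{special} applies with $c=1$.

Where the eigenvalues in different blocks are distinct, $V$ is the orthogonal direct sum of the corresponding sums $V_j$ of generalised eigenspaces. The flag and the vector $v$ split accordingly. This identifies an open substack of $X/G$ with an open substack of $\prod_jX(V_j)/\Sp(V_j)$, compatibly with $z$ and with the line bundles.

Let $A_j$ be the sheaf of Lemma \ref{column} for $\la^{(j)}$, with sign $+$ for a column of $\mu$ and sign $-$ for a column of $\nu$. Translate it by adding to $x$ the value of $\zeta$ on the $j$th block. The external product $A$ of these sheaves is a sheaf on $X$, supported over $\zeta$.

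We check that $A\in\sO_\la^\zeta$. By \eqref{sweep}, each $A_j$ lies in the triangulated category generated by the $\cO(\gamma)\otimes\C_{\zeta^{(j)}}$ with $\gamma^+\le\la^{(j)}$. Hence $A\in\cD_{\le\la}$. The K\"unneth formula gives
$$h_\ka(A)=\bigotimes_jh_{\ka^{(j)}}(A_j).$$
If this is nonzero, then $(\ka^{(j)})^+\ge\la^{(j)}$ for all $j$ by Lemma \ref{Q}(c), and so $\ka^+\ge\la$. Thus $A\in\cQ_\la$. If moreover $\ka\in W\la$, all these inequalities are equalities. So $\chi(A)$ is supported on $W'\la$, where $W'=\prod_jW_{a_j}$, and it is the product of the nonzero functions $\chi(A_j)$.

By Lemma \ref{special}, $\chi(A)$ is the character of an object of $\sO_\la$. Under \eqref{K0}, it therefore corresponds to an $\N$-combination $c$ of the $\ell_w$. It remains to find the left module generated by $c$.

Formula \eqref{hR} describes the action of $W$ on characters. The subgroup $S_n$ acts by permuting $W\la$. If $t_j$ is the sign change in position $j$, then $\frac12(1+t_j)$ acts by the formula for $i=n$, with the $j$th coordinate in place of the last one. So $W'$ acts on product functions block by block. By Lemma \ref{column}, it acts on $\chi(A)$ by a one-dimensional character $\theta$. This is the sign character on each $S_{a_j}$; it takes the value $1$ on sign changes in the blocks of $\mu$, and $-1$ on those in the blocks of $\nu$.

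The cosets in $W/W'$ have representatives in $S_n$, and the corresponding translates of $\chi(A)$ have disjoint supports. Hence
$$\Q[W]\,c\cong\operatorname{Ind}_{W'}^W\theta.$$
By Young's rule and Theorem \ref{kato}(b), this module contains $H_{\mu,\nu}$. Each of its constituents $H_{\mu',\nu'}$ has $\mu'$ dominated by $\mu$ and $\nu'$ dominated by $\nu$, so that $(\mu',\nu')\le(\mu,\nu)$. Thus $c$ lies in $I_{\mu,\nu}$ but not in $I_{<\mu,\nu}$. This proves Proposition \ref{prop:fusion}, and with it Theorem \ref{main}(a)--(d). \qed

\section{Comparison with the Kazhdan-Lusztig Basis}\label{sec:KL}

Let $\la=m\rho$ with $m\gg0$. Let $\mathcal B$ be the additive category generated by the objects $R_{i_1}\cdots R_{i_p}\cO(\la)$ with all $i_j<n$.

\begin{lemma}\label{soergel}
The category $\mathcal B$ is equivalent to the category of ungraded Bott-Samelson $\Lambda$-bimodules for $S_n$. There are no morphisms of nonzero degree between its objects.
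\end{lemma}

\begin{proof}
By \eqref{hR}, $h_\ka(B)$ is a free $\Lambda$-module in degree $0$ for $B\in\mathcal B$ and $\ka\in W\la$. The second assertion follows, since the $R_i$ with $i<n$ are self-adjoint.

Let $U_0\subset V\times\cS$ be the open set where $v,xv,\dots,x^{n-1}v$ are independent, and let $U\subset X$ be its preimage. On $U$ we have $F_n=\C[x]v$, so $U=U_0\times_{\C^n/S_n}\C^n$. If $f$ is the characteristic polynomial of $x$ on $F_n$, then $V$ is free of rank two over $\C[t]/(f)$, with $v$ part of a basis. Hence $G$ is transitive on the fibres of $z:U\to\C^n$. Companion matrices give a section of $U_0\to\C^n/S_n$, and so a section $\sigma:\C^n\to U$.

Over $U_0$, the map $\pi_i$ is the base change of $\C^n\to\C^n/\langle s_i\rangle$. So $\sigma^*R_iA=\Lambda\otimes_{\Lambda^{s_i}}\sigma^*A$, compatibly with the adjunctions. Thus $\sigma^*$ sends the generators of $\mathcal B$ to the Bott-Samelson bimodules, the right action coming from $\End(\cO(\la))=\Lambda$. By adjunction, it suffices to show that $\sigma^*$ identifies $h_\la(B)$ with the submodule $\Gamma\subset\sigma^*B$ on which the two actions agree.

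Let $B=R_{i_1}\cdots R_{i_p}\cO(\la)$, and write $r_{i_1}\cdots r_{i_p}=\sum n_y\,y$. Where the $z_j$ are distinct, $B$ is the sum of the $\cO(y\la)^{\oplus n_y}$, with right action twisted by $y$. So $\Gamma$ has rank $n_e$. By \eqref{hR}, $h_\la(B)$ also has rank $n_e$. It therefore comes generically from the summand with $y=e$, and it maps into $\Gamma$.

Let $C$ be the cone of $h_\la(B)\otimes_\Lambda\cO(\la)\to B$. Each $h_\ka(C)$ with $\ka\in W\la$ is free in degree $0$. So $C\otimes\C_\zeta\in D^{\ge0}$ for every $\zeta$, by Proposition \ref{trunc}(a). The fibres of $U$ are homogeneous, so $\sigma^*C\otimes\C_\zeta\in D^{\ge0}$ as well. Thus $h_\la(B)\to\sigma^*B$ is injective at every point $\zeta$. Its image is a direct summand of rank $n_e$ contained in $\Gamma$, and hence equals $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(e)]
We use the geometric form of Soergel's theory \cite{BR2}. After completing $\Lambda$ at $0$, it identifies the homotopy category of Soergel bimodules with the completed category of monodromic Bruhat-constructible sheaves on the basic affine space of $\mathrm{GL}_n$. Bott-Samelson bimodules correspond to convolutions of the free-monodromic tilting sheaves for simple reflections. The nonpositive part of the perverse t-structure is generated by the free-monodromic standard objects $\widehat\Delta_y$, and its simple objects are the intersection cohomology sheaves $\mathrm{IC}_y$.

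By Lemma \ref{soergel}, the triangulated subcategory of $\cQ_\la$ generated by $\mathcal B$ is the homotopy category of $\mathcal B$. By \eqref{sweep} it is closed under truncation, and its nonpositive part is generated by the $M_{y\la}$ with $y\in S_n$. The object $M_{y\la}$ is the projection of $B_{y\la}$ onto the left orthogonal of the objects given by shorter words. The object $\widehat\Delta_y$ has the same description. So $M_{y\la}$ corresponds to $\widehat\Delta_y$ after completion, the t-structures agree, and $L_{w\la}$ corresponds to $\mathrm{IC}_w$. The character formula for $\mathrm{IC}_w$ \cite{KL3} gives
$$[L_{w\la}]=\sum_{y\le w}(-1)^{l(w)-l(y)}P_{y,w}(1)\,[M_{y\la}\otimes\C_0].$$
Under \eqref{K0}, the class $[M_{y\la}\otimes\C_0]$ becomes $\prod_j(r_{i_j}-1)=y$.
\end{proof}

\begin{corollary}\label{differ}
For $y,w\in S_n$, the integer $m_{y,w}$ is the multiplicity of the conormal variety of the Schubert cell of $y$ in the characteristic cycle of $\mathrm{IC}_w$. For $n=12$ there is a standard bitableau $T$ with $b_T\ne[\cC^T]$.
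\end{corollary}

\begin{proof}
For $y\in S_n$, the two flags at a point of $\fZ_y$ have the same $F_n$. The Steinberg variety of $\mathrm{GL}_n$ records the two flags in $F_n$ and the operator $x|_{F_n}$. The remaining data are $v\in F_n$ and a block of $x$ in $\bigwedge^2F_n$, and they are unconstrained. So $\tN$ and $\fZ_y$ come from their type A counterparts by the same smooth base change of quotient stacks. Hence $[\fZ_y]\in\Q[S_n]$ is the class of the type A component. The first claim now follows from Theorem \ref{main}(e) and \cite{KT}.

This description also shows that $\sh(y)$ depends only on the generic Jordan type of $x|_{F_n}$, which is the ordinary Robinson-Schensted shape of $y$. Williamson \cite{Wi} found $y\ne w$ in $S_{12}$ of the same shape with $m_{y,w}\ne0$. The second claim follows from Theorem \ref{main}(c).
\end{proof}

\section{The Noncommutative Exotic Springer Resolution}\label{sec:tilting}

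We return to $k\in\{1,2\}$. The construction below is a gluing of weight structures in the sense of \cite{Bo}.

\begin{proof}[Proof of Theorem \ref{tilt}]
Let $\cA'$ be the class of complexes $C$ with $H^j(X,C^\vee\otimes A)=0$ for all $j>0$ and $A\in\cA$. It is closed under extensions and $[-1]$. By Proposition \ref{vanish}, it contains every $M_\ka^\vee$.

Compare weights lexicographically by $(|\ka|,l(\ka))$, and let $\cD(\ka)$ be the triangulated category generated by the line bundles of weights strictly smaller than $\ka$. We construct objects $E_\ka\in\cA\cap\cA'$, isomorphic to $\cO(\ka)$ modulo $\cD(\ka)$, by induction. By Lemmas \ref{rank1} and \ref{Q}(b), the composite
$$M_{-\ka}^\vee\to\cO(\ka)\to M_\ka\to B_\ka$$
has cone $C\in\cD(\ka)$. So $C$ is built from shifts of the $E_\gamma$ already constructed. There are no morphisms of positive degree between these. We may therefore reorder the extensions to obtain a triangle $C'\to C\to C''\to$, with $C'$ built from the $E_\gamma[j]$ for $j\le0$, and $C''$ from those with $j\ge1$.

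Let $E_\ka$ be the fibre of $B_\ka\to C''$. It is an extension of $B_\ka$ and $C''[-1]$, so it lies in $\cA$. By the octahedral axiom it is also an extension of $M_{-\ka}^\vee$ and $C'$, so it lies in $\cA'$. This completes the induction.

By Proposition \ref{vanish}, $E_\ka\in D^{\le0}$. Since $E_\ka\in\cA'$ and $\cO(m\rho)\in\cA$, also $E_\ka^\vee\in D^{\le0}$. Hence $E_\ka$ is a vector bundle. Choose $N$ such that the $\cO(\ka)$ with $|\ka|\le N$ generate the nonequivariant derived category of $\cF$, and put $E=\bigoplus_{|\ka|\le N}E_\ka$. As $X\to\cF$ is affine, $E$ generates the derived category of $X$. It has no higher self-extensions, since it lies in $\cA\cap\cA'$. Its restriction to $\tN_k$ has both properties too, because
$$R\Gamma(\tN_k,E^\vee\otimes E)=R\Gamma(X,E^\vee\otimes E)\otimes_\Lambda\C_0\in D^{\le0}.$$

The derived equivalence now follows from tilting theory. It is linear over the functions on $V^k\times\cS$. So it matches complexes supported on a fibre with complexes of finite length modules supported at the corresponding point, and the simple modules give a basis of the Grothendieck group of the fibre.

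We have $E\in\cA$, and nonequivariantly $\Hom(E,A[j])=0$ for $A\in\cA$ and $j>0$. The nonpositive part of the t-structure defined by $E$ on $X$ is therefore generated by $\cA$, which involves no choices. The t-structure on $\tN_k$ is determined by it through direct image.

Finally let $k=2$. The weights listed in the proof of Lemma \ref{hom} add up to $2\rho$, so $\tN_2$ has trivial canonical bundle. It is birational onto its image in $V^2\times\cS$, since generically $x$ and one vector determine the flag. Its structure sheaf $E_0$ has no higher cohomology. So $\tN_2$ is a crepant resolution of the normal Gorenstein ring $\Gamma(\tN_2,\cO)$, and the endomorphism algebra of a tilting bundle on such a resolution is a noncommutative crepant resolution \cite{IW}.
\end{proof}

\section{Further directions}

\subsection{Computing the canonical basis}
The elements $\ell_w$ are determined by the simple objects of $\sO_\la$, but outside $S_n$ we do not know a recursion for them like that of Kazhdan and Lusztig. We also do not know how they are related to the bases of Antor and Elias \cite{AE}. The first question to settle is the smallest $n$ for which some $b_T$ differs from $[\cC^T]$.

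\subsection{Standard modules}
Kato's standard modules for the affine Hecke algebra with three parameters are built from the homology of exotic Springer fibres \cite{K1}. Theorem \ref{tilt} supplies bases in the $K$-theory of these fibres. We have not determined whether their graded versions can be characterised by a bar involution, as in \cite{BM}, or how they are related to the $b_T$.

\end{document}
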